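\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,a4,amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}

\newcommand{\Mt}{\mathbb{M}}
\newcommand{\Ut}{\mathbb{U}}
\newcommand{\Kt}{\mathbb{K}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\step}{\mathsf{step}}
\newcommand{\seq}{\mathsf{seq}}
\newcommand{\err}{\mathrm{error}}
\newcommand{\PCP}{\mathsf{PCP}}
\newcommand{\Eqv}{\mathsf{Eqv}(\mathsf{NMatr})}
\newcommand{\ExThm}{\exists\mathsf{Thm}(\mathsf{NMatr})}
\newcommand{\tuple}[1]{\langle #1\rangle}

\title{A short proof that equivalence of finite non-deterministic
logical matrices is undecidable}
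\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Caleiro, Filipe and Marcelino proved that no algorithm can tell whether two
finite non-deterministic logical matrices have the same consequence relation.
Their argument combines two reductions, one of which simulates counter machines.
We give a short, self-contained proof by a single reduction from Post's
correspondence problem. It uses non-determinism to colour formulas arbitrarily,
which turns a comparison of two bits into a test for syntactic identity. The same
construction shows that theorem existence is undecidable, and that equivalence
stays undecidable when the signature and one of the two matrices are fixed.
\end{abstract}

\section{Introduction}

In a logical matrix, the value of a compound formula is a function of the values
of its components. The non-deterministic matrices (Nmatrices) of Avron and
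Lev~\cite{AL} only prescribe a set from which this value must be chosen. Many
logics with no finite characteristic matrix do have a finite Nmatrix, and it is
natural to ask when two finite Nmatrices describe the same logic.

For ordinary finite matrices there is an algorithm that answers this question.
Caleiro, Filipe and Marcelino~\cite{CFM} showed that for Nmatrices there is none.
Their proof has two stages. The first, taken from~\cite{NCL}, reduces the halting
problem for counter machines to the existence of a theorem in the logic of an
Nmatrix. It abstracts the natural numbers to four truth-values, classifies the
valuations of numerals, and then checks increments, decrements and zero tests
separately. The second stage transforms an Nmatrix so as to discard all its
non-trivial consequences except its theorems. There is another route to the first
stage~\cite{JLC}, but it relies on the undecidability of universality for
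term-dag automata~\cite{ANR}, a theorem of the same kind about a closely related
model.

Our proof starts from a simple observation: two formulas are identical exactly
when every colouring of formulas by $0$ and $1$ gives them the same colour. If the
valuations of an Nmatrix can carry arbitrary colourings, then the Nmatrix can test
identity by comparing two bits. Checking a solution to an instance of Post's
correspondence problem takes nothing more than a chain of such tests, all of the
same form. The machines, the abstract numbers and the case analysis thus
disappear. What remains is one definition and three short inductions, and the
only outside result needed for the main theorem is Post's~\cite{Post}.

Several ingredients have earlier sources. We keep from~\cite{CFM,NCL} the plan of
making theorems encode finite witnesses. We also keep from~\cite{CFM} the
comparison with the unconstrained Nmatrix, and the idea of giving truth-values
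designated copies, which appears here as one extra bit. Two designated values are
used to tell formulas apart in the three-valued Nmatrix for the axiom $p\to p$
in~\cite{CMR}. Truth-values that look ahead along strings of unary connectives
are used in~\cite{CM}. Finally, writing a Post correspondence as a term checked by
equality tests is a classical device for tree automata, which goes back to
Mongy~\cite{Mongy} (see~\cite[Chapter~4]{TATA}). Our contribution is to combine
these ideas into a direct reduction.

Section~\ref{sec:basic} fixes the terminology and states the computational
problems involved. Section~\ref{sec:main} contains the construction and the whole
proof. Section~\ref{sec:conc} closes with some comments on the scope of the
method.

\section{Basic notions and results}\label{sec:basic}

\subsection{Nmatrices and their logics}

A \emph{signature} $\Sigma$ is a set of connectives, each with an arity. We write
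$L_\Sigma(P)$ for the set of formulas over $\Sigma$ and a denumerable set $P$ of
variables.

A \emph{$\Sigma$-Nmatrix} $\Mt=\tuple{V,D,\cdot_\Mt}$ consists of a non-empty set
$V$ of \emph{truth-values}, a subset $D\subseteq V$ of \emph{designated} values
and, for each $k$-place connective $f$, a function $f_\Mt$ from $V^k$ to the
non-empty subsets of $V$. It is \emph{finite} when both $V$ and $\Sigma$ are. A
\emph{valuation} is a function $v:L_\Sigma(P)\to V$ satisfying
\[
v(f(A_1,\dots,A_k))\in f_\Mt(v(A_1),\dots,v(A_k))
\]
for all connectives $f$ and formulas $A_1,\dots,A_k$. We write
$\Gamma\vdash_\Mt A$ when every valuation with $v(\Gamma)\subseteq D$ has
$v(A)\in D$, and call $A$ a \emph{theorem} of $\Mt$ when $\emptyset\vdash_\Mt A$.
Two $\Sigma$-Nmatrices $\Mt_1$ and $\Mt_2$ are \emph{equivalent} when
${\vdash_{\Mt_1}}={\vdash_{\Mt_2}}$.

\begin{example}[The unconstrained Nmatrix]\label{ex:U}
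Let $\Ut_\Sigma$ have truth-values $0$ and $1$, with only $1$ designated, and let
every connective return $\{0,1\}$ on all inputs. Any function
$L_\Sigma(P)\to\{0,1\}$ is then a valuation, including the one that is $0$ at a
given formula $A$ and nowhere else. Hence $\Gamma\vdash_{\Ut_\Sigma}A$ if and only
if $A\in\Gamma$.\hfill$\triangle$
\end{example}

\subsection{Computational problems}

A \emph{Post instance} is a list $K=\tuple{(u_1,w_1),\dots,(u_n,w_n)}$ of pairs of
words over $\{a,b\}$. For a word $J=i_1\dots i_k$ over $\{1,\dots,n\}$, put
$u_J=u_{i_1}\dots u_{i_k}$ and $w_J=w_{i_1}\dots w_{i_k}$. We denote the empty word
by $\lambda$. A \emph{solution} of $K$ is a word $J\neq\lambda$ with $u_J=w_J$.
Three problems will concern us, the first two named as in~\cite{CFM}.
\begin{itemize}
\item $\Eqv$: are two given finite Nmatrices, over a given common signature,
equivalent?
\item $\ExThm$: does a given finite Nmatrix have a theorem?
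\item $\PCP$: does a given Post instance have a solution?
\end{itemize}
Post~\cite{Post} proved that $\PCP$ is undecidable. We use $\leq$ for computable
many-one reducibility, and an overline for the complement of a problem.

\section{Undecidability of $\Eqv$}\label{sec:main}

Fix a Post instance $K$ as above. Let $W$ be the finite set of words over
$\{a,b\}$ that are no longer than the longest word in $K$. We build an Nmatrix
whose theorems encode the solutions of $K$, and which has no other non-trivial
consequences.

\begin{definition}\label{def:K}
The signature $\Sigma_K$ has a constant $\e$, two $1$-place connectives $a$ and
$b$, and $3$-place connectives $\step^1,\dots,\step^n$.

The truth-values of the $\Sigma_K$-Nmatrix $\Kt$ are all the triples
$x=\tuple{t_x,r_x,d_x}$ formed by
\[
\text{a \emph{table} } t_x:W\to\{0,1\},\quad
\text{a \emph{register} } r_x\in\{0,1\}^2\cup\{\err\},\quad
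\text{a \emph{flag} } d_x\in\{0,1\}.
\]
A value is designated when its flag is $1$. For truth-values $o,h,x,y$, a letter
$\ell\in\{a,b\}$ and $1\leq i\leq n$, we set:
\begin{enumerate}
\item[(1)] $o\in\e_\Kt$ iff $r_o=(t_o(\lambda),t_o(\lambda))$;
\item[(2)] $o\in\ell_\Kt(x)$ iff $r_o=\err$, and $t_o(z)=t_x(z\ell)$ whenever
$z\ell\in W$;
\item[(3)] $o\in\step^i_\Kt(h,x,y)$ iff
\[
r_o=\begin{cases}
(t_x(u_i),t_y(w_i)) & \text{if } r_h=(t_x(\lambda),t_y(\lambda)),\\
\err & \text{otherwise,}
\end{cases}
\]
and, in case $r_o\in\{(0,0),(1,1)\}$, also $d_o=1$.\hfill$\triangle$
\end{enumerate}
\end{definition}

Each clause prescribes the register of $o$, possibly some entries of its table,
and possibly the flag $1$. So all output sets are non-empty, and $\Kt$ is a finite
Nmatrix that can be computed from $K$.

For a word $z=\ell_1\dots\ell_k$ over $\{a,b\}$ and a formula $B$, let $zB$ be the
formula $\ell_1(\dots\ell_k(B)\dots)$, with $\lambda B=B$. We encode words of
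indices by
\[
\seq(\lambda)=\e,\qquad \seq(iJ)=\step^i(\seq(J),\,u_J\e,\,w_J\e).
\]

A \emph{colouring} is any function $c:L_{\Sigma_K}(P)\to\{0,1\}$. When a valuation
$v$ of $\Kt$ is understood, we write $v(B)=\tuple{t_B,r_B,d_B}$. The
\emph{colouring of $v$} is given by $c(B)=t_B(\lambda)$. The next lemma explains
what tables and registers store.

\begin{lemma}\label{lem:val}
Let $v$ be a valuation of $\Kt$, with colouring $c$. Then:
\begin{enumerate}
\item[(i)] $t_B(z)=c(zB)$ for every formula $B$ and every $z\in W$;
\item[(ii)] $r_{\seq(J)}=(c(u_J\e),c(w_J\e))$ for every word $J$ of indices.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We use induction on the length of the word, for all $B$ at once. For $\lambda$
this is the definition of $c$. For $z\ell\in W$, clause~(2) and the induction
hypothesis give $t_B(z\ell)=t_{\ell B}(z)=c(z\ell B)$.

(ii) For $J=\lambda$ this is clause~(1). If it holds for $J$, then the test in
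clause~(3) succeeds at $\seq(iJ)$. By~(i), the resulting register is
$(c(u_iu_J\e),c(w_iw_J\e))=(c(u_{iJ}\e),c(w_{iJ}\e))$.
\end{proof}

\begin{example}[A solution and a forgery]
The instance $\tuple{(ab,a),(b,bb)}$ has the solution $12$, encoded by
$\step^1(H,b\e,bb\e)$ where $H=\step^2(\e,\e,\e)$. In any valuation, the register
of $H$ is $(c(b\e),c(bb\e))$ and that of the whole formula is
$(c(abb\e),c(abb\e))$. The flag is therefore forced to be $1$.

The formula $\step^1(H,\e,b\e)$ also aims at two equal words, namely $ab$ and
$ab$, but it misquotes the words reached by $H$. If only $\e$ has colour $1$, the
test compares $(0,0)$ with $(1,0)$ and fails. The flag may then be
$0$.\hfill$\triangle$
\end{example}

Every forgery is exposed by some colouring, and this determines the logic of $\Kt$
completely.

\begin{proposition}\label{prop:logic}
For all $\Gamma\cup\{A\}\subseteq L_{\Sigma_K}(P)$,
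\[
\Gamma\vdash_\Kt A\quad\text{if and only if}\quad
A\in\Gamma\ \text{ or }\ A=\seq(J)\text{ for some solution $J$ of $K$.}
\]
\end{proposition}

\begin{proof}
If $A\in\Gamma$ then clearly $\Gamma\vdash_\Kt A$. If $A=\seq(J)$ for a solution
$J$, then the head of $A$ is some $\step^i$. In any valuation, the register of $A$
is a pair of equal bits by Lemma~\ref{lem:val}(ii), so $A$ is designated by
clause~(3).

Conversely, assume that $\Gamma\vdash_\Kt A$ and $A\notin\Gamma$. For each
colouring $c$, define $v_c$ by giving every formula $B$ the table $z\mapsto c(zB)$,
the flag $1$, and a register $r^c_B$ obtained by recursion: it is $\err$ on
variables, and is prescribed by clauses (1)--(3) on all other formulas. These
tables satisfy clause~(2), since $z(\ell B)=(z\ell)B$. Thus $v_c$ is a valuation,
and its colouring is $c$.

Now change the flag of $A$ in $v_c$ to $0$. The resulting function designates all
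of $\Gamma$ but not $A$, so it cannot be a valuation. As no clause reads the flags
of its arguments, the only requirement that can fail is the last one of
clause~(3), at $A$ itself. Therefore
\begin{equation}\tag{$*$}\label{eq:star}
\text{the head of $A$ is some $\step^i$, and }
r^c_A\in\{(0,0),(1,1)\}\text{ for every }c.
\end{equation}

We show, by induction on $B$, that if $r^c_B\neq\err$ for every $c$ then $B$ has
the form $\seq(J)$. Such a formula is not a variable, and its head is neither $a$
nor $b$. If $B=\e$, take $J=\lambda$. Otherwise $B=\step^i(H,X,Y)$, and clause~(3)
gives $r^c_H=(c(X),c(Y))$ for every $c$. By the induction hypothesis, $H=\seq(J)$
for some $J$. Lemma~\ref{lem:val}(ii) then yields
\[
(c(X),c(Y))=(c(u_J\e),c(w_J\e))\quad\text{for every colouring }c.
\]
Any two distinct formulas are separated by some colouring, so $X=u_J\e$ and
$Y=w_J\e$. That is, $B=\seq(iJ)$, which completes the induction.

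By~\eqref{eq:star}, it follows that $A=\seq(J)$ for some $J\neq\lambda$.
By~\eqref{eq:star} and Lemma~\ref{lem:val}(ii), we have $c(u_J\e)=c(w_J\e)$ for
every $c$. Hence $u_J\e$ and $w_J\e$ are the same formula, and $J$ is a solution.
\end{proof}

If $K$ has no solution, Proposition~\ref{prop:logic} and Example~\ref{ex:U} show
that $\Kt$ and $\Ut_{\Sigma_K}$ are equivalent, and have no theorems. If $K$ has a
solution, then $\Kt$ has a theorem while $\Ut_{\Sigma_K}$ has none. Both Nmatrices
are computable from $K$, so we have obtained two reductions.

\begin{corollary}\label{cor:red}
$\PCP\leq\overline{\Eqv}$ and $\PCP\leq\ExThm$.
\end{corollary}

Together with Post's theorem, this proves the main result of~\cite{CFM}.

\begin{theorem}\label{thm:main}
The problem $\Eqv$ is undecidable, and so is $\ExThm$.
\end{theorem}

The signature $\Sigma_K$ depends only on the number of pairs in $K$.
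Neary~\cite{Neary} proved that $\PCP$ remains undecidable for instances with five
pairs, so the same reduction gives a sharper statement.

\begin{corollary}
Let $\Sigma$ consist of one constant, two $1$-place connectives and five $3$-place
connectives. It is undecidable whether a given finite $\Sigma$-Nmatrix is
equivalent to the fixed two-valued Nmatrix $\Ut_\Sigma$.
\end{corollary}

\section{Conclusion}\label{sec:conc}

The undecidability of equivalence can be traced to one feature of Nmatrices: a
valuation may colour formulas freely, but it must give all occurrences of a
formula the same colour. Quantifying over valuations then tests syntactic
identity, and this suffices to express Post's problem. We have favoured a short
verification over a small Nmatrix. Indeed, $\Kt$ has $10\cdot 2^{|W|}$
truth-values, which is harmless for a computable reduction.

Our argument refutes one conclusion at a time, with a colouring that depends on
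that conclusion. For this reason it does not settle the equivalence problem for
multiple-conclusion logics, which is left open in~\cite{CFM}.

\end{document}
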